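\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[pdfpagemode=UseNone,pdfstartview=FitH]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\vol}[1]{\left|#1\right|}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{\mathbb R}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\title[Higher critical points in a free boundary problem]{A short proof of the existence and nondegeneracy of higher critical points in an elliptic free boundary problem}
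\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 35J20, 35B50}
\keywords{superlinear free boundary problem, mountain pass point, Nehari manifold, $P$-function, nondegeneracy}

\begin{document}

\begin{abstract}
Jerison and Perera proved that a superlinear two-phase free boundary problem from plasma physics has a Lipschitz continuous, nondegenerate solution of mountain pass type. We give a short proof of their theorem that uses only textbook elliptic theory. We smooth the energy below the free boundary level, so that the approximate problems have the same Nehari manifold as the original one and can be solved by minimization. The uniform Lipschitz bound comes from the maximum principle for Payne's $P$-function, and nondegeneracy from a pointwise inequality. No monotonicity formula, Palais--Smale condition or deformation lemma is needed.
\end{abstract}

\maketitle

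\section{Introduction}\label{sec: intro}

The variational theory of Bernoulli free boundary problems began with the study of minimizers by Alt and Caffarelli \cite{AC} and by Alt, Caffarelli and Friedman \cite{ACF}. Jerison and Perera \cite{JP1,JP2} took up critical points that are not minimizers, in the following model of a confined plasma. Throughout, $\Omega \subset \R^N$, $N \ge 2$, is a smooth bounded domain, $2 < p < \infty$, and $p < 2N/(N-2)$ if $N \ge 3$. The energy is
\[
J(u) = \int_\Omega \left[\frac12\, |\nabla u|^2 + \chi_{\set{u > 1}} - \frac1p\, (u-1)_+^p\right] dx, \quad u \in H^1_0(\Omega),
\]
where $t_+ = \max\set{t,0}$. We write $\norm[q]{\cdot}$ for the norm of $L^q(\Omega)$, $\norm{u} = \norm[2]{\nabla u}$, and $\vol{E}$ for the measure of a set $E$. Although $J$ is discontinuous, it has the formal Euler--Lagrange equations
\begin{equation}\label{eq: problem}
\left\{\begin{aligned}
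-\Delta u &= (u-1)_+^{p-1} && \text{in } \Omega \setminus \partial\set{u>1},\\
|\nabla u^+|^2 - |\nabla u^-|^2 &= 2 && \text{on } \partial\set{u>1},\\
u &= 0 && \text{on } \partial\Omega.
\end{aligned}\right.
\end{equation}
Here
\[
u^+ = (u-1)_+, \qquad u^- = \min\set{u,1},
\]
and each gradient in the second line is taken from its own side of the free boundary $\partial\set{u>1}$. The associated Nehari manifold is the set
\[
\M = \set{u \in H^1_0(\Omega) : \norm{u^+}^2 = \norm[p]{u^+}^p > 0},
\]
and the mountain pass level is
\[
c^* = \inf_{\gamma \in \Gamma}\, \sup_{0 \le t \le 1} J(\gamma(t)), \quad
\Gamma = \set{\gamma \in C([0,1],H^1_0(\Omega)) : \gamma(0) = 0,\ J(\gamma(1)) < 0}.
\]

\begin{definition}[Hofer \cite{H}]
A function $u \in H^1_0(\Omega)$ is a \emph{mountain pass point} of $J$ if, for each neighborhood $U$ of $u$, the set $\set{v \in U : J(v) < J(u)}$ is nonempty and is not path connected.
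\end{definition}

\begin{definition}
A function $u \in C(\overline\Omega)$ is \emph{nondegenerate} if there are $r_0, c > 0$ such that $u(x_0) \ge 1 + cr$ at every point $x_0 \in \set{u>1}$ with $r := \dist(x_0,\set{u \le 1}) \le r_0$.
\end{definition}

Our purpose is to give a simple proof of the main theorem of \cite{JP1}.

\begin{theorem}[Jerison and Perera]\label{thm: main}
Let $\Omega$ and $p$ be as above.

a) The level $c^*$ is positive.

b) $J$ has a mountain pass point $u$ with $J(u) = c^*$. It is Lipschitz continuous on $\overline\Omega$ and is a generalized solution of \eqref{eq: problem} in the sense of Definition \ref{def: generalized}.

c) This function $u$ minimizes $J$ on $\M$ and is nondegenerate.
\end{theorem}

The proof in \cite{JP1} smooths $\chi_{\set{u>1}}$ on the layer $1 < u < 1+\eps$, verifies the Palais--Smale condition, and obtains approximate solutions from the deformation lemma. Their uniform Lipschitz continuity is quoted from Caffarelli, Jerison and Kenig \cite[Theorem 5.1]{CJK}, where it is derived from an almost monotonicity formula. The published version \cite{JP2} and Perera's generalization \cite{P} follow the same route, and Yang and Perera \cite{YP} adapt it to the critical exponent. We depart from it in three places.

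First, we smooth on the layer $1-\eps < u < 1$. The smoothed term then depends only on $u^-$, so $\M$ is a natural constraint for every approximate functional, and we simply minimize over $\M$. The $H^1$ bound is immediate, and the minimizers converge strongly because their energies converge.

Second, the approximate equation has the form $\Delta u = F(u)_{\,}'$ with $F(u)' := F'(u)$ independent of $x$. The maximum principle for $P = \frac12 |\nabla u|^2 - F(u)$ then bounds $\nabla u$ by its boundary values and the oscillation of $F$. No derivative of $F$ enters, so the bound is uniform in $\eps$. This principle goes back to Payne \cite{Pa}; see also Sperb \cite{Sp} and Modica \cite{M}. A localized form of Modica's estimate is applied to two-phase Bernoulli problems in the recent preprint \cite{Hil}, and local uniform Lipschitz bounds for fully nonlinear equations are studied in \cite{NST}. We need only the global form, which requires no cutoff, and we include its proof.

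Third, we prove nondegeneracy as in \cite{JP1} by cutting a hole in $\set{u>1}$ and projecting back to $\M$, but we cut by multiplying $u^+$ by a cutoff function. The classical ground state substitution then reduces the energy comparison to the inequality $s^2/2 - s^p/p \le 1/2 - 1/p$, and the projection does not have to be expanded.

The curves $\zeta_u$, the projection $\pi$ and the barrier $\varphi_0$ used below come from \cite{JP1}. The use of energy convergence to pass to the limit in the domain variation identity comes from \cite{JP2}. The proof of Lemma \ref{lem: critical} is a one-parameter version of a known argument for nonsmooth Nehari sets (see \cite{CCN,LWW}). No result of these papers is assumed.

Section \ref{sec: Nehari} identifies $c^*$ with the infimum of $J$ on $\M$. Section \ref{sec: approximate} constructs and estimates the approximate solutions, and Section \ref{sec: limit} shows that their limit is a generalized solution. Nondegeneracy is proved in Section \ref{sec: nondegeneracy}, and Section \ref{sec: final} completes the proof of the theorem.

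\section{The Nehari manifold and the mountain pass level}\label{sec: Nehari}

For $u \in H^1_0(\Omega)$ we have $u = u^- + u^+$ and $\norm{u}^2 = \norm{u^-}^2 + \norm{u^+}^2$. The maps $u \mapsto u^\pm$ are continuous on $H^1_0(\Omega)$. Indeed, if $u_j \to u$ in norm and a.e., then
\[
\nabla u_j^+ - \nabla u^+ = \chi_{\set{u_j>1}} \nabla (u_j - u) + \left(\chi_{\set{u_j>1}} - \chi_{\set{u>1}}\right) \nabla u \to 0 \quad \text{in } L^2
\]
by dominated convergence, since $\nabla u = 0$ a.e.\ on $\set{u=1}$. Put
\[
I(u) = \frac12 \norm{u}^2 - \frac1p \norm[p]{u^+}^p, \qquad Q(u) = \frac{\norm[p]{u^+}^p}{\norm{u^+}^2},
\]
with $Q(u) = 0$ if $u^+ = 0$. Thus $I$ is of class $C^1$, $J(u) = I(u) + \vol{\set{u>1}}$, and $\M = \set{Q = 1}$. The Sobolev inequality gives $Q(u) \le C \norm{u^+}^{p-2}$. Hence $Q$ is continuous on all of $H^1_0(\Omega)$, and there is $\rho > 0$ such that $\norm{u^+} \ge \rho$ on $\M$.

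Let $\zeta_u(s) = u^- + s u^+$ for $s \ge 0$. Then
\[
\zeta_u(s)^- = u^-, \qquad \zeta_u(s)^+ = s u^+, \qquad Q(\zeta_u(s)) = s^{p-2}\, Q(u),
\]
and $\set{\zeta_u(s) > 1} = \set{u>1}$ for $s > 0$. On the open set where $u^+ \ne 0$ we therefore have a continuous projection onto $\M$,
\[
\pi(u) = \zeta_u(s_u), \qquad s_u = Q(u)^{-1/(p-2)}.
\]
In particular, $\M$ is nonempty. On $[0,\infty)$ the function
\[
h(s) = \frac{s^2}{2} - \frac{s^p}{p}
\]
attains its maximum $\kappa = 1/2 - 1/p > 0$ only at $s = 1$, and it tends to $-\infty$. For $u \in \M$,
\begin{equation}\label{eq: fiber}
I(\zeta_u(s)) = \frac12 \norm{u^-}^2 + h(s) \norm{u^+}^2 \le \frac12 \norm{u^-}^2 + \kappa \norm{u^+}^2 = I(u),
\end{equation}
with strict inequality for $s \ne 1$.

\begin{proposition}\label{prop: level}
We have $c^* = \inf_\M J > 0$, and every minimizer of $J$ on $\M$ is a mountain pass point of $J$.
\end{proposition}

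\begin{proof}
By \eqref{eq: fiber}, $\inf_\M J \ge \kappa \rho^2 > 0$. If $\gamma \in \Gamma$, then $Q(\gamma(0)) = 0$, while $I(\gamma(1)) < 0$ forces $Q(\gamma(1)) > p/2 > 1$. So $\gamma$ meets $\M$, and $c^* \ge \inf_\M J$.

Conversely, let $u \in \M$. Go from $0$ to $u^-$ along the segment $t u^-$, $0 \le t \le 1$, on which $J = t^2 \norm{u^-}^2/2 \le J(u)$. Then follow $\zeta_u$ until $J$ is negative. By \eqref{eq: fiber}, the maximum of $J$ on this path is $J(u)$, so $c^* \le J(u)$.

Finally, let $u$ minimize $J$ on $\M$, and let $U$ be a neighborhood of $u$. The set $V = \set{v \in U : J(v) < J(u)}$ misses $\M$, so $Q \ne 1$ on $V$. But $V$ contains $\zeta_u(s)$ for all $s \ne 1$ near $1$, and $Q(\zeta_u(s)) = s^{p-2}$ takes values on both sides of $1$. Hence $V$ is nonempty and disconnected.
\end{proof}

The next lemma serves both to solve the approximate problems and to pass to the limit.

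\begin{lemma}\label{lem: compact}
Let $u_j \in \M$ with $I(u_j)$ bounded. Along a subsequence, $u_j$ converges weakly in $H^1_0(\Omega)$ and a.e.\ to a function $u$ with $u^+ \ne 0$, and
\[
I(\pi(u)) \le \liminf I(u_j).
\]
If $I(u_j) \to I(\pi(u))$ along this subsequence, then $u \in \M$ and $u_j \to u$ strongly in $H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{eq: fiber}, $\kappa \norm{u_j}^2 \le I(u_j)$. So along a subsequence $u_j \to u$ and $u_j^\pm \to u^\pm$ weakly in $H^1_0(\Omega)$, strongly in $L^p(\Omega)$, and a.e. Then
\[
\norm[p]{u^+}^p = \lim \norm{u_j^+}^2 \ge \max\set{\rho^2, \norm{u^+}^2},
\]
so $u^+ \ne 0$ and $s_u \le 1$. Consequently
\[
I(\pi(u)) = \frac12 \norm{u^-}^2 + \kappa s_u^2 \norm{u^+}^2 \le \frac12 \norm{u^-}^2 + \kappa \norm{u^+}^2 \le \liminf I(u_j).
\]
If $I(u_j) \to I(\pi(u))$, equality holds throughout, so $s_u = 1$ and $u = \pi(u) \in \M$. Then $I(u_j) \to I(u)$ and the convergence in $L^p$ give $\norm{u_j} \to \norm{u}$, and strong convergence follows.
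\end{proof}

\section{Approximate minimizers and their Lipschitz bound}\label{sec: approximate}

Fix a smooth nondecreasing function $\B$ with $\B = 0$ on $(-\infty,0]$ and $\B = 1$ on $[1,\infty)$. For $0 < \eps < 1$, let
\[
b_\eps(t) = \B\left(\frac{t-1+\eps}{\eps}\right), \qquad F_\eps(t) = b_\eps(t) - \frac1p\, (t-1)_+^p,
\]
and define the $C^1$-functional
\[
J_\eps(u) = \int_\Omega \left[\frac12\, |\nabla u|^2 + F_\eps(u)\right] dx = I(u) + \int_\Omega b_\eps(u)\, dx.
\]
Since $b_\eps(t) = 1$ for $t \ge 1$, we have $b_\eps(u) = b_\eps(u^-)$, and hence
\begin{equation}\label{eq: invariance}
b_\eps(\zeta_u(s)) = b_\eps(u) \quad \text{for all } s \ge 0.
\end{equation}
Let $m_\eps = \inf_\M J_\eps$.

\begin{lemma}\label{lem: upper}
The numbers $m_\eps$, $0 < \eps < 1$, are bounded, and $\limsup_{\eps \to 0} m_\eps \le c^*$.
\end{lemma}

\begin{proof}
Fix $v \in \M$. Then $0 \le m_\eps \le I(v) + \vol{\Omega}$. For small $\eps$ the function $v_\eps = \pi((1-\eps)v)$ is defined, and $v_\eps \to v$ as $\eps \to 0$. By \eqref{eq: invariance}, $b_\eps(v_\eps) = b_\eps((1-\eps)v) \le \chi_{\set{v>1}}$. So
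\[
m_\eps \le I(v_\eps) + \vol{\set{v>1}} \to J(v).
\]
Take the infimum over $v$ and use Proposition \ref{prop: level}.
\end{proof}

\begin{lemma}\label{lem: critical}
The infimum $m_\eps$ is attained at some $u^\eps \in \M$, and $J_\eps'(u^\eps) = 0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem: compact} to a minimizing sequence $(u_j)$, and call the limit $v$. By dominated convergence and \eqref{eq: invariance}, $\int_\Omega b_\eps(u_j)\, dx \to \int_\Omega b_\eps(\pi(v))\, dx$. So $u = \pi(v)$ satisfies $J_\eps(u) \le m_\eps$ and is a minimizer.

Let $\varphi \in H^1_0(\Omega)$ and $0 < \delta < 1$. Since $Q$ is continuous and $Q(\zeta_u(s)) = s^{p-2}$, there is $t \in (0,\delta)$ with
\[
Q(\zeta_u(1-\delta) + t\varphi) < 1 < Q(\zeta_u(1+\delta) + t\varphi).
\]
Hence $\zeta_u(s) + t\varphi \in \M$ for some $s$ with $|s-1| < \delta$. By minimality, \eqref{eq: fiber} and \eqref{eq: invariance},
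\[
J_\eps(\zeta_u(s) + t\varphi) \ge J_\eps(u) \ge J_\eps(\zeta_u(s)).
\]
The mean value theorem gives $J_\eps'(\zeta_u(s) + \tau\varphi)\, \varphi \ge 0$ for some $\tau \in (0,t)$. Letting $\delta \to 0$ yields $J_\eps'(u)\, \varphi \ge 0$. As $\varphi$ is arbitrary, $J_\eps'(u) = 0$.
\end{proof}

Thus $u^\eps$ is a weak solution of
\begin{equation}\label{eq: approximate}
\Delta u = F_\eps'(u) = b_\eps'(u) - (u^+)^{p-1} \quad \text{in } \Omega, \qquad u = 0 \quad \text{on } \partial\Omega.
\end{equation}
For fixed $\eps$, the nonlinearity $F_\eps'$ has subcritical growth, and it is locally $C^{1,\alpha}$ for some $\alpha > 0$ because $p > 2$. Weak solutions of such a problem belong to $C^2(\overline\Omega) \cap C^3(\Omega)$ by the usual bootstrap (see \cite[Appendix B]{St} and \cite[Theorem 6.17]{GT}).

We now prove the form of Payne's maximum principle that we need.

\begin{lemma}\label{lem: Payne}
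Let $F \in C^2(\R)$, and let $u \in C^1(\overline\Omega) \cap C^3(\Omega)$ solve $\Delta u = F'(u)$. Then
\[
\max_{\overline\Omega} |\nabla u|^2 \le \max_{\partial\Omega} |\nabla u|^2 + 2 \osc_{\overline\Omega} F(u).
\]
\end{lemma}

\begin{proof}
Adding a constant to $F$, we may assume that $\min_{\overline\Omega} F(u) = 0$. Let $P = \frac12 |\nabla u|^2 - F(u)$. Differentiating and using the equation, we find
\[
\nabla P = D^2u\, \nabla u - F'(u)\, \nabla u, \qquad \Delta P = |D^2u|^2 - F'(u)^2,
\]
since the two terms $F''(u) |\nabla u|^2$ in $\Delta P$ cancel. By the Cauchy--Schwarz inequality,
\[
|\nabla u|^2\, |D^2u|^2 \ge |D^2u\, \nabla u|^2 = |\nabla P + F'(u)\, \nabla u|^2,
\]
and therefore
\begin{equation}\label{eq: P}
|\nabla u|^2\, \Delta P \ge 2 F'(u)\, \nabla u \cdot \nabla P.
\end{equation}
Take any $K > \frac12 \max_{\partial\Omega} |\nabla u|^2$, and suppose that the open set $G = \set{P > K}$ is nonempty. Since $P \le \frac12 |\nabla u|^2$, we have $\overline G \subset \Omega$, $P = K$ on $\partial G$, and $|\nabla u|^2 > 2K > 0$ in $G$. So \eqref{eq: P} says that $\Delta P - a \cdot \nabla P \ge 0$ in $G$, where $a = 2F'(u) \nabla u/|\nabla u|^2$ is bounded. The weak maximum principle \cite[Theorem 3.1]{GT} gives $P \le K$ in $G$, a contradiction. Hence $\frac12 |\nabla u|^2 \le K + F(u)$ in $\Omega$, and the lemma follows.
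\end{proof}

\begin{lemma}\label{lem: Lipschitz}
There is a constant $L$, independent of $\eps \in (0,1)$, such that $|\nabla u^\eps| \le L$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
Write $u = u^\eps$. The constants in this proof do not depend on $\eps$. By \eqref{eq: fiber} and Lemma \ref{lem: upper}, $\kappa \norm[p]{u^+}^p \le m_\eps \le C$. Since $u$ is harmonic in $\set{u<0}$, we have $u \ge 0$. Since $b_\eps' \ge 0$, we have $-\Delta u \le (u^+)^{p-1}$.

Recall that if $q > N/2$, $u \in H^1_0(\Omega)$ and $-\Delta u \le f$, then $\sup u \le C \norm[q]{f}$ (see \cite[Theorem 8.16]{GT}). The assumption on $p$ says that $N/2 < p/(p-2)$, so we can fix $q$ with
\[
\max\set{\frac N2, \frac{p}{p-1}} < q < \frac{p}{p-2}.
\]
Then $\theta = p - 1 - p/q$ lies in $(0,1)$, and
\[
\norm[\infty]{u} \le C \norm[q]{(u^+)^{p-1}} \le C \norm[\infty]{u}^\theta \norm[p]{u^+}^{p/q} \le C \norm[\infty]{u}^\theta.
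\]
Thus $\norm[\infty]{u} \le M$ with $M$ independent of $\eps$.

Let $\varphi_0$ solve $-\Delta \varphi_0 = M^{p-1}$ in $\Omega$ with $\varphi_0 = 0$ on $\partial\Omega$. By comparison, $0 \le u \le \varphi_0$. Both functions vanish on $\partial\Omega$, so $|\nabla u| \le |\nabla \varphi_0|$ there. Since $-M^p/p \le F_\eps(u) \le 1$, Lemma \ref{lem: Payne} gives
\[
|\nabla u|^2 \le \max_{\partial\Omega} |\nabla \varphi_0|^2 + 2 + \frac{2M^p}{p}. \qedhere
\]
\end{proof}

\section{Convergence to a generalized solution}\label{sec: limit}

We use the notion of solution introduced in \cite{JP1}.

\begin{definition}\label{def: generalized}
A locally Lipschitz function $u \in C(\overline\Omega) \cap H^1_0(\Omega)$ that vanishes on $\partial\Omega$ is a \emph{generalized solution} of \eqref{eq: problem} if the following two conditions hold.

(i) In $\Omega \setminus \partial\set{u>1}$, $u$ is of class $C^2$ and $-\Delta u = (u-1)_+^{p-1}$.

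(ii) If $\varphi \in C^1_0(\Omega,\R^N)$ and $u \ne 1$ a.e.\ on the support of $\varphi$, then
\begin{equation}\label{eq: fbc}
\lim_{\delta \searrow 0} \int_{\set{u = 1+\delta}} \left(|\nabla u|^2 - 2\right) \varphi \cdot n\, d\sigma - \lim_{\delta \searrow 0} \int_{\set{u = 1-\delta}} |\nabla u|^2\, \varphi \cdot n\, d\sigma = 0.
\end{equation}
Here $n = -\nabla u/|\nabla u|$ is the outer normal to $\set{u > 1 \pm \delta}$, and each limit runs over those $\delta$ for which the level is a regular value of $u$. By Sard's theorem, almost every $\delta$ qualifies.
\end{definition}

\begin{lemma}\label{lem: limit}
There are a sequence $\eps_j \searrow 0$ and a function $u \in \M$, Lipschitz on $\overline\Omega$, such that $J(u) = c^*$ and, with $u_j = u^{\eps_j}$,
\[
u_j \to u \ \text{ uniformly and in } H^1_0(\Omega), \qquad b_{\eps_j}(u_j) \to \chi_{\set{u>1}} \ \text{ in } L^1(\Omega).
\]
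\end{lemma}

\begin{proof}
Extended by zero, the functions $u^\eps$ are $L$-Lipschitz on $\R^N$ by Lemma \ref{lem: Lipschitz}. Also $I(u^\eps) \le m_\eps \le C$. By the Arzel\`a--Ascoli theorem and Lemma \ref{lem: compact}, we can choose $\eps_j \searrow 0$ so that $u_j$ converges uniformly and weakly to an $L$-Lipschitz function $u$ with $u^+ \ne 0$. At each point of $\set{u>1}$ we have $b_{\eps_j}(u_j) = 1$ for large $j$. So Lemma \ref{lem: compact} and Fatou's lemma give
\begin{equation}\label{eq: two}
I(\pi(u)) \le \liminf I(u_j), \qquad \vol{\set{u>1}} \le \liminf \int_\Omega b_{\eps_j}(u_j)\, dx.
\end{equation}
The two left-hand sides add up to $J(\pi(u))$, which is at least $c^*$ by Proposition \ref{prop: level}. The two sequences on the right add up to $m_{\eps_j}$, and $\limsup m_{\eps_j} \le c^*$ by Lemma \ref{lem: upper}. Hence $J(\pi(u)) = c^*$, and each sequence in \eqref{eq: two} converges to the corresponding left-hand side.

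By Lemma \ref{lem: compact}, convergence of the first sequence gives $u = \pi(u) \in \M$ and $u_j \to u$ in $H^1_0(\Omega)$. Since $b_{\eps_j}(u_j) \to 1$ in $L^1(\set{u>1})$ by dominated convergence, convergence of the second shows that the nonnegative functions $b_{\eps_j}(u_j)$ tend to $0$ in $L^1(\set{u \le 1})$.
\end{proof}

\begin{proposition}\label{prop: solution}
The function $u$ of Lemma \ref{lem: limit} is a generalized solution of \eqref{eq: problem}. Moreover, \eqref{eq: fbc} holds for every $\varphi \in C^1_0(\Omega,\R^N)$.
\end{proposition}

\begin{proof}
The set $\Omega \setminus \partial\set{u>1}$ is the union of $\set{u>1}$ and the interior of $\set{u \le 1}$. On a compact subset of $\set{u>1}$ we have $u_j > 1$ for large $j$, and so $-\Delta u_j = (u_j-1)^{p-1}$. Hence $-\Delta u = (u-1)^{p-1}$ in $\set{u>1}$ in the sense of distributions, and $u$ is smooth there by elliptic regularity.

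In a ball contained in $\set{u \le 1}$, replace $u$ by the harmonic function with the same boundary values. The replacement is at most $1$, so $u^+$ is unchanged and the new function lies in $\M$. It has smaller energy unless it equals $u$. Since $u$ minimizes $J$ on $\M$, it is harmonic in the ball. This proves (i).

For (ii), consider the symmetric matrix fields
\begin{align*}
T_j &= \left(\frac12\, |\nabla u_j|^2 + F_{\eps_j}(u_j)\right) \Id - \nabla u_j \otimes \nabla u_j,\\
T &= \left(\frac12\, |\nabla u|^2 + \chi_{\set{u>1}} - \frac1p\, (u^+)^p\right) \Id - \nabla u \otimes \nabla u.
\end{align*}
By \eqref{eq: approximate}, $\divg T_j = (F_{\eps_j}'(u_j) - \Delta u_j)\, \nabla u_j = 0$. By Lemma \ref{lem: limit}, $T_j \to T$ in $L^1(\Omega)$. Therefore
\begin{equation}\label{eq: stationary}
\int_\Omega T : D\varphi\, dx = 0 \quad \text{for all } \varphi \in C^1_0(\Omega,\R^N).
\end{equation}
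In $\set{u \ne 1}$ the field $T$ is smooth and divergence free, and
\[
2Tn = \left(2 - |\nabla u|^2 - \frac{2\delta^p}{p}\right) n \ \text{ on } \set{u = 1+\delta}, \qquad
2Tn = -|\nabla u|^2\, n \ \text{ on } \set{u = 1-\delta}.
\]
Apply the divergence theorem on $\set{u > 1+\delta}$, whose outer normal is $n$, and on $\set{u < 1-\delta}$, whose outer normal in $\Omega$ is $-n$. This gives
\begin{align*}
\int_{\set{u = 1+\delta}} \left(|\nabla u|^2 - 2\right) \varphi \cdot n\, d\sigma &= -2 \int_{\set{u > 1+\delta}} \left[T : D\varphi + \frac{\delta^p}{p} \divg \varphi\right] dx,\\
\int_{\set{u = 1-\delta}} |\nabla u|^2\, \varphi \cdot n\, d\sigma &= 2 \int_{\set{u < 1-\delta}} T : D\varphi\, dx.
\end{align*}
So both limits in \eqref{eq: fbc} exist, and their difference is $-2 \int_{\set{u \ne 1}} T : D\varphi\, dx$. Since $T = 0$ a.e.\ on $\set{u=1}$, this vanishes by \eqref{eq: stationary}.
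\end{proof}

\section{Nondegeneracy}\label{sec: nondegeneracy}

\begin{proposition}\label{prop: nondegenerate}
Let $u$ be a Lipschitz continuous minimizer of $J$ on $\M$ that solves $-\Delta u = (u-1)^{p-1}$ in $\set{u>1}$. Then $u$ is nondegenerate.
\end{proposition}

\begin{proof}
Let $w = u^+$, let $L$ be the Lipschitz constant of $u$, and put $A = \norm{w}^2 = \norm[p]{w}^p > 0$. Take $x_0 \in \set{u>1}$ with $r = \dist(x_0,\set{u \le 1}) \le r_0$, where $r_0 \le 1$ will be chosen below. All balls are centered at $x_0$, and $C$ is independent of $x_0$ and $r$.

Since $w$ vanishes at a point of $\partial B_r$, we have $0 < w \le 2Lr$ in $B_r$. So in $B_r$ the function $w$ is a positive solution of $\Delta w + Vw = 0$ with $0 \le V = w^{p-2} \le (2L)^{p-2}$. Harnack's inequality \cite[Theorem 8.20]{GT} gives $w \le C w(x_0)$ in $B_{r/4}$. Choose a smooth function $0 \le \eta \le 1$ with $\eta = 0$ in $B_{r/8}$, $\eta = 1$ outside $B_{r/4}$, and $|\nabla \eta| \le C/r$. Then
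\begin{equation}\label{eq: E}
E := \int_\Omega w^2\, |\nabla \eta|^2\, dx \le C w(x_0)^2\, r^{N-2} \le C r^N.
\end{equation}

Test the equation with $(1-\eta^2)\, w$, which has compact support in $B_r$, and subtract the result from $\norm{w}^2 = \norm[p]{w}^p$. This gives $\int_\Omega \nabla w \cdot \nabla(\eta^2 w)\, dx = \int_\Omega \eta^2 w^p\, dx$. Since $|\nabla(\eta w)|^2 = \nabla w \cdot \nabla(\eta^2 w) + w^2 |\nabla \eta|^2$, we obtain
\begin{equation}\label{eq: ground}
\norm{\eta w}^2 = \int_\Omega \eta^2 w^p\, dx + E.
\end{equation}

The function $z = u^- + \eta w$ has $z^- = u^-$ and $z^+ = \eta w$. By \eqref{eq: E} and \eqref{eq: ground}, $\norm{z^+}^2 \le A + Cr^N$, and clearly $\norm[p]{z^+}^p \ge A - Cr^N$. So we can fix $r_0$, independently of $x_0$, such that $z^+ \ne 0$ and $s := s_z \le 2$. Using \eqref{eq: ground} and the pointwise bound $h(s\eta) \le \kappa$, we get
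\begin{align*}
J(u) \le J(\pi(z)) &= \frac12 \norm{u^-}^2 + \int_\Omega h(s\eta)\, w^p\, dx + \frac{s^2}{2}\, E + \vol{\set{\eta w > 0}}\\
&\le \frac12 \norm{u^-}^2 + \kappa A + 2E + \vol{\set{u>1}} - \vol{B_{r/8}}\\
&= J(u) + 2E - \vol{B_{r/8}}.
\end{align*}
Hence $\vol{B_{r/8}} \le 2E \le C w(x_0)^2\, r^{N-2}$, that is, $u(x_0) - 1 \ge cr$.
\end{proof}

\section{Proof of the main theorem and concluding remarks}\label{sec: final}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Proposition \ref{prop: level} gives $c^* = \inf_\M J > 0$, which is (a). Lemma \ref{lem: limit} provides a Lipschitz continuous $u \in \M$ with $J(u) = c^*$, so $u$ minimizes $J$ on $\M$. It is a mountain pass point by Proposition \ref{prop: level}, a generalized solution by Proposition \ref{prop: solution}, and nondegenerate by Proposition \ref{prop: nondegenerate}. This proves (b) and (c).
\end{proof}

In \cite{JP1}, regularity of the free boundary is deduced from Theorem \ref{thm: main} and the results of Lederman and Wolanski \cite{LW} on nondegenerate limits of singular perturbation problems. We do not reprove those results, but note that our solution is such a limit. If $\B$ is chosen with $\B' > 0$ on $(0,1)$, then the functions $v_j = u_j - 1 + \eps_j$ solve
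\[
\Delta v_j = \frac{1}{\eps_j}\, \B'\left(\frac{v_j}{\eps_j}\right) + f_j, \qquad f_j = -(u_j-1)_+^{p-1},
\]
with $v_j \to u - 1$ and $f_j \to -(u-1)_+^{p-1}$ uniformly, as in \cite{JP1}.

Lemma \ref{lem: Payne} relies on the equation being autonomous and on a gradient bound at $\partial\Omega$. It therefore does not replace the local estimate of \cite{CJK} in general, and our argument as written does not cover the $x$-dependent nonlinearities of \cite{P}.

\end{document}
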